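# On self-duality of PI rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an artinian PI ring has a Morita self-duality whenever each of its residue fields has a finite-dimensional space of Kähler differentials. The same holds for complete semilocal noetherian PI rings, and there is no restriction on the characteristic. The proof rests on a coherent isomorphism between the left and right duals of a bimodule. The hypothesis is sharp: every other field, for instance $\mathbb C$, is the residue field of a local ring of length 16 with no self-duality.

## 1. Introduction and overview

A bimodule over a pair of division rings has two duals, one taken on each side, and they need not be isomorphic. Morita duality is sensitive to this. Let $R$ be a left artinian ring, $E$ a finitely generated injective cogenerator for left $R$-modules, and $S$ its endomorphism ring, acting on the right. By a theorem of Morita [Mor] and Azumaya [Azu59], $\mathrm{Hom}_R(-,E)$ is a duality between finitely generated left $R$-modules and finitely generated right $S$-modules, and $E_S$ is an injective cogenerator with endomorphism ring $R$. One calls $R$ *self-dual* if $E$ can be chosen with $S\cong R$.

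**1.1. Example.** If $R$ is finite over an artinian central subring $Z$, then Matlis duality over $Z$ is a self-duality for $R$.

**1.2. Example.** Let $L=\mathbb Q(x)$, $K=\mathbb Q(x^2)$ and $K'=\mathbb Q(x^2-x)$. The ring $\left(\begin{smallmatrix}K&L\\0&K'\end{smallmatrix}\right)$ is artinian and PI (it satisfies a polynomial identity), but its centre is only $\mathbb Q$. Passing to the Morita dual replaces the bimodule $L$ by its double dual. The trace forms identify both duals of $L$ with $L$, so the ring is again self-dual.

Rosenberg and Zelinsky [RZ] showed that every artinian PI ring has a finitely generated injective cogenerator. Is every such ring self-dual, and if not, under what conditions is it? The argument of Example 1.2 identifies the two duals of each simple subquotient bimodule of $R$. A self-duality needs identifications that also respect the extensions between these bimodules and the multiplication of $R$.

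Self-duality is known for incidence rings [Haa], for serial rings [DM, Was], and for certain duo rings [Xue1]. Azumaya [Azu83] conjectured it for his *exact* rings, a class which includes all of these. There are artinian rings with a duality but no self-duality [Xue2], but the examples known to us are not PI. We know of no earlier answer to the question for PI rings.

**1.3. Remark.** We fix a ground ring $k$, either $\mathbb Z$ or a field of characteristic $0$. All rings, maps and bimodules are over $k$, so the choice $k=\mathbb Z$ imposes no restriction. Chain conditions are two-sided unless stated otherwise, and $J$ denotes the Jacobson radical. The *residue fields* of a semilocal PI ring $R$ are the centres of the simple factors of $\bar R=R/J$. By Kaplansky's theorem, $\bar R$ is finite over its centre.

Call a field $K$ *differentially finite* if $\Omega_K=\Omega_{K/k}$ is finite-dimensional. In characteristic $0$ this means finite transcendence degree over $k$. In characteristic $p$ it means $[K:K^p]<\infty$.

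We prove that the following conditions on a field $K$ are equivalent.

1. *$K$ is differentially finite.*
2. *Every artinian PI ring whose residue fields are finite extensions of $K$ is self-dual.*
3. *Every local artinian ring with $R/J\cong K$ and $J^3=0$ is self-dual.*

In section 2 we construct a coherent isomorphism between the two duals of a bimodule over differentially finite fields, or over their Cohen rings. In section 3 we use it to define adjoints for a class of operators that contains both differential operators and finite correspondences. These two sections are commutative algebra, and they adapt familiar ideas from Grothendieck duality. Their closest antecedents are Yekutieli's dual differential operators [Yek], Huang's pseudofunctors [Hua], and the canonical dualizing complexes of Bhatt, Blickle, Schwede and Tucker [BBST].

In section 4 we show that a PI ring with differentially finite residue fields acts on its modules of finite length by such operators. Taking adjoints then gives a self-duality (Theorem 4.1 and Corollary 4.4). In characteristic $0$ the residue fields need not lift to the ring, and this is the main difficulty.

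Section 5 shows that (3) implies (1). The obstruction is a family of three derivations that admits no divergence. Krähmer and Rovi [KR] found an obstruction of this kind over a non-reduced ring, where it prevents a Hopf algebroid from having an antipode. Our rings are exact, so they also violate Azumaya's conjecture, whereas Theorem 4.1 confirms it for PI rings with differentially finite residue fields.

## 2. Cyclicity

Throughout this section we fix a characteristic, either $0$ or $p^n$. In characteristic $0$, a *base ring* is a differentially finite field, and we replace $k=\mathbb Z$ by $\mathbb Q$. In characteristic $p^n$, it is a ring $C/p^nC$, where $C$ is a Cohen ring with differentially finite residue field.

We use Cohen's theory [Mat, §§28–29]. Every field of characteristic $p$ has a Cohen ring. Moreover, base rings are formally smooth over $k$ or $\mathbb Z/p^n$ respectively: maps from them to commutative algebras lift along nilpotent ideals.

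For a base ring $A$, the module $\Omega_A$ is therefore free, of finite rank $d$. Put
$$\omega_A=\Omega^d_A,\qquad D_A=\mathrm{Hom}_A(-,\omega_A).$$
Since $A$ is self-injective, $D_A$ is an exact duality on finitely generated $A$-modules. We call an action of $A$ *finite* if it makes the module finitely generated.

**2.1. Theorem.** *To each $k$-module $T$ with commuting finite actions of base rings $A$ and $A'$, one can assign an isomorphism*
$$\varphi_T^{A,A'}:D_AT\longrightarrow D_{A'}T,$$
*natural for maps that are linear over both rings, so that*
$$\varphi_T^{A',A''}\varphi_T^{A,A'}=\varphi_T^{A,A''}$$
*for any three commuting finite actions. In particular, $\varphi_T$ is the identity when the two actions coincide.*

**2.2. Remark.** We need the traces of Kunz [Kun, §16]. A finite flat local complete intersection map $g:A\to A'$ of noetherian rings has an $\Omega_A^*$-linear trace $\mathrm{tr}_g:\Omega^*_{A'}\to\Omega^*_A$, extending the usual trace in degree $0$. These traces are transitive, commute with base change and with the exterior derivative, and send $du/u$ to $dN(u)/N(u)$, where $N$ is the norm.

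A finite map of base rings is of this kind, and it preserves the rank $d$. Its trace $\omega_{A'}\to\omega_A$ is surjective. Indeed, by base change and transitivity it suffices to consider a field extension that is either separable or generated by $y$ with $y^p=x\in A\setminus A^p$. The first case follows from the surjectivity of the usual trace. In the second, $\mathrm{tr}(dy/y)=dx/x$, and $dx$ is part of a basis of $\Omega_A$.

Consequently, for a finitely generated $A'$-module $T$, the map
$$t_g:D_{A'}T\longrightarrow D_AT,\qquad f\longmapsto \mathrm{tr}_g\circ f$$
is bijective. It is injective because $\mathrm{tr}_g$ is non-zero on the simple socle of $\omega_{A'}$, and its source and target have the same length over $A$.

Let $B$ be a commutative artinian local ring. A *chart* of $B$ is a finite map $s:A\to B$ from a base ring. Write $s\le s'$ if the image of $s$ in the residue field of $B$ is contained in that of $s'$.

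**2.3. Lemma.** *For charts $s:A\to B$ and $s':A'\to B$ with $s\le s'$, there are isomorphisms $\psi_{s,s'}:D_{A'}T\to D_AT$, natural in the finitely generated $B$-module $T$, such that $\psi_{s,s'}\psi_{s',s''}=\psi_{s,s''}$. They are unchanged if the charts are composed with a finite map from $B$ to a local ring through which $B$ acts on $T$.*

*Proof.* Suppose first that the characteristic is $0$. Let $H(A)$ be the quotient of $\omega_A$ by the exact forms, and write $\int$ for the quotient map. Choose a transcendence basis $x_1,\dots,x_d$ of $A$. The form $dx_1\cdots dx_d/(x_1\cdots x_d)$ is not exact over $k(x_1,\dots,x_d)$, as iterated Laurent expansion shows. By taking traces, it is not exact over any algebraic extension either. So $H(A)\neq0$. A non-zero $f\in D_AT$ is surjective, and hence $f$ is determined by $\int f:T\to H(A)$.

The relation $s\le s'$ gives a finite embedding $g:A\to A'$ with $s'g\equiv s$ modulo the maximal ideal. Define $\psi_{s,s'}(f')$ to be the $f\in D_AT$ such that
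$$\textstyle\int f=\int\mathrm{tr}_g f'.\tag{1}$$

To see that $f$ exists, note that $h=\mathrm{tr}_gf'$ is linear for the action $s'g$. For the action $s$, its iterated commutator with $a_1,\dots,a_m\in A$ is $h\circ\prod_i(s(a_i)-s'g(a_i))$, which vanishes for large $m$. So $h$ is a differential operator. In a basis of $T$ it is a finite sum
$$h(v)=\sum c_{i,\alpha}\,\partial^\alpha(v_i)\,dx_1\cdots dx_d.$$
Integration by parts shows that $f(v)=\sum(-\partial)^\alpha(c_{i,\alpha})\,v_i\,dx_1\cdots dx_d$ satisfies (1).

Exchanging $s$ and $s'g$ shows that $h\mapsto f$ is bijective, so $\psi_{s,s'}$ is bijective too. The other assertions follow from (1), since traces are transitive and descend to $H$.

Now suppose that the characteristic is $p^n$, and let $q$ denote a sufficiently large power of $p$. A *refinement* of $A$ is a finite map $h:A_0\to A$ of base rings whose residue extension is purely inseparable. Let $K$ be the residue field of $A$. We make two observations.

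(a) *Two maps from $A$ to a commutative artinian local ring that agree modulo the maximal ideal are equalised by a refinement.* They agree on $q$-th powers. Their equaliser is therefore a local ring with nilpotent maximal ideal whose residue field contains $K^q$. It receives a map from a base ring with residue field $K^q$.

(b) *Given a finite map $g:A\to A'$ and a refinement $h'$ of $A'$, there is a refinement $h$ of $A$ with $gh=h'v$ for some finite map $v$.* Such a square exists on residue fields, with $K^q$ in the new corner. Lift it and apply (a).

Given $s\le s'$, lift the inclusion of residue fields to $g:A\to A'$. By (a), choose a refinement $h$ with $s'gh=sh$. Set
$$\psi_{s,s'}=t_h^{-1}t_{gh}.$$
By transitivity of traces, refining $h$ further does not change this map. For two choices $(g_1,h_1)$ and $(g_2,h_2)$, we can thus arrange that $h_1=h_2$ by (b), and then that $g_1h_1=g_2h_2$ by (a). So $\psi_{s,s'}$ is well defined. It is visibly natural and compatible with a change of $B$.

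Finally, let $(g',h')$ be a choice for $s'\le s''$. By (b) we may assume that $gh=h'v$. Then $(g'g,h)$ is a choice for $s\le s''$, and
$$\psi_{s,s'}\psi_{s',s''}=t_h^{-1}t_{h'v}\,t_{h'}^{-1}t_{g'h'}=t_h^{-1}t_v\,t_{g'h'}=t_h^{-1}t_{g'gh}=\psi_{s,s''}.\qquad\square$$

*Proof of Theorem 2.1.* Choose a commutative ring $B$ acting on $T$, and finite maps $s:A\to B$ and $s':A'\to B$ inducing the given actions. The subring of $\mathrm{End}(T)$ generated by the actions will do. Treating its local factors separately, assume that $B$ is local. A coefficient ring gives a chart $e$ that is greatest for $\le$. Put
$$\varphi_T^{A,A'}=\psi_{s',e}\,\psi_{s,e}^{-1}.$$
By Lemma 2.3, this is independent of $e$ and is unchanged along finite maps $B\to B'$. Comparing each choice of $B$ with its image in $\mathrm{End}(T)$, which contains the subring generated by the actions, we see that it is independent of $B$.

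For naturality with respect to $T\to T'$, use the ring generated by the actions on $T\oplus T'$. For the composition law, use the ring generated by all three actions. $\square$

## 3. Formal adjoints

Throughout this section $Z$ and $Z'$ denote finite products of base rings of one characteristic. The functor $D_Z$ is defined factor by factor.

**3.1. Definitions.** Let $R$ and $R'$ be artinian rings. An $R'$-$R$-bimodule is *finite* if it has finite length on each side. Let $M$ and $M'$ be finitely generated left modules over $R$ and $R'$. A $k$-linear map $P:M\to M'$ is a *finite operator* if the sub-bimodule $R'PR$ of $\mathrm{Hom}_k(M,M')$ that it generates is finite.

Finite bimodules are closed under subquotients, extensions and tensor products. Hence finite operators are closed under sums and composites. When $R=R'$, they include the $R$-linear maps and the multiplications by elements of $R$.

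**3.2. Theorem.** *A finite operator $P:V\to V'$ from a $Z$-module to a $Z'$-module has an adjoint $P^\dagger:D_{Z'}V'\to D_ZV$. The assignment $P\mapsto P^\dagger$ is additive and injective, and $(QP)^\dagger=P^\dagger Q^\dagger$. If $Z=Z'$ and $P$ is linear, then $P^\dagger$ is the transpose $P^*$.*

*Proof.* By considering matrix entries, we may assume that $Z=A$ and $Z'=A'$ are base rings. A *factorisation* of $P$ is an expression
$$V\xrightarrow{\ u\ }T\xrightarrow{\ v\ }V'$$
in which $T$ has commuting finite actions of $A$ and $A'$, the map $u$ is $A$-linear, and $v$ is $A'$-linear. There is a standard one, with $T=A'PA\otimes_AV$, $u(x)=P\otimes x$, and $v$ given by evaluation. Define
$$P^\dagger=u^*\,\varphi_T^{A',A}\,v^*.$$

Given two factorisations $(u_i,T_i,v_i)$, let $B$ be the ring generated by the actions on $T_1\oplus T_2$. The maps $B\otimes_AV\to T_i$, $b\otimes x\mapsto bu_i(x)$, are linear over both rings. Their composites with the $v_i$ agree, since both send $a'a\otimes x$ to $a'P(ax)$. By naturality of $\varphi$, the two factorisations give the same adjoint. Direct sums of factorisations then give additivity. For linear $P$, the choice $T=V'$ gives $P^\dagger=P^*$.

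Let $Q:V'\to V''$ have standard factorisation $(u',T',v')$, where $T'=B'\otimes_{A'}V'$ and $B'=A''QA'$. The module $T''=B'\otimes_{A'}T$ carries three commuting finite actions. Let $j:T\to T''$ be $y\mapsto Q\otimes y$, and let $w=1\otimes v:T''\to T'$. Then $j$ is linear over $A$ and $A'$, the map $w$ is linear over $A'$ and $A''$, and $wj=u'v$. So $(ju,T'',v'w)$ is a factorisation of $QP$, and Theorem 2.1 gives
$$\begin{aligned}(QP)^\dagger&=u^*j^*\,\varphi_{T''}^{A',A}\varphi_{T''}^{A'',A'}\,w^*v'^*\\&=u^*\varphi_T^{A',A}\,j^*w^*\,\varphi_{T'}^{A'',A'}v'^*\\&=u^*\varphi_T^{A',A}\,v^*u'^*\,\varphi_{T'}^{A'',A'}v'^*=P^\dagger Q^\dagger.\end{aligned}$$

Lastly, suppose that $P^\dagger=0$, and use the standard factorisation. For $f\in D_{A'}V'$, $a'\in A'$ and $x\in V$, naturality gives
$$\varphi_T^{A',A}(fv)\,(a'u(x))=P^\dagger(a'f)(x)=0.$$
The elements $a'u(x)$ span $T$, so $fv=0$ for every $f$. Hence $v=0$ and $P=0$. $\square$

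## 4. Self-duality

Throughout this section, except in Corollary 4.4, $R$ denotes an artinian PI ring with differentially finite residue fields. Modules over $R$ are finitely generated left modules unless we say otherwise.

**4.1. Theorem.** *$R$ has a self-duality under which every module has the same annihilator as its dual.*

An artinian ring is a product of a $\mathbb Q$-algebra and rings of prime power characteristic, so we may assume that $R$ is of one of these kinds. Two lemmas will bring the modules over $R$ within reach of Theorem 3.2.

**4.2. Lemma.** *If $R$ is a $\mathbb Q$-algebra, then every inclusion $N\subseteq M$ of $R$-modules has a retraction which is a finite operator.*

*Proof.* Identify bimodules with left modules over $\Lambda=R\otimes_kR^{\mathrm{op}}$. Let $\mathfrak J=J\otimes R+R\otimes J$ and $\bar\Lambda=\Lambda/\mathfrak J$. Call a left ideal $I$ *cofinite* if $\Lambda/I$ is a finite bimodule. Call a bimodule $W$ *soft* if every $\Lambda$-linear map $I\to W$, with $I$ cofinite, extends to $\Lambda$ after restriction to a smaller cofinite left ideal. This says that $\varinjlim_I\mathrm{Ext}^1_\Lambda(\Lambda/I,W)=0$, so soft bimodules are closed under extensions.

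Let $S$ and $S'$ be simple $R$-modules. The bimodule $W=\mathrm{Hom}_k(S',S)$ is injective over $\bar\Lambda$, because the functor
$$\mathrm{Hom}_{\bar\Lambda}(-,W)=\mathrm{Hom}_{\bar R}(-\otimes_{\bar R}S',S)$$
is exact. We claim that it is soft.

Let $g:I\to W$ be given, and put $T=\Lambda/I$. The bimodule $\mathfrak J/\mathfrak JI=\mathfrak J\otimes_\Lambda T$ is a quotient of $(J\otimes_RT)\oplus(T\otimes_RJ)$, so it is finite. Choose a left ideal $I_1$ maximal subject to $I_1\cap\mathfrak J=\mathfrak JI$. Then $\Lambda/I_1$ is an essential extension of $\mathfrak J/\mathfrak JI$, and is finite by Lemma A.2. Put $I'=I\cap I_1$. Since $g$ kills $\mathfrak JI=I'\cap\mathfrak J$, its restriction to $I'$ factors through a left ideal of $\bar\Lambda$. It therefore extends, which proves the claim.

Filtering $M/N$ and $N$, we find that $\mathrm{Hom}_k(M/N,N)$ is soft. Choose any $k$-linear retraction $\rho:M\to N$. The annihilator $I$ of $\mathrm{id}_N$ is cofinite, and $x\mapsto x\rho$ maps $I$ into $\mathrm{Hom}_k(M/N,N)$. So there is a $\beta\in\mathrm{Hom}_k(M/N,N)$ such that $\rho-\beta$ is killed by a cofinite left ideal. Then $\rho-\beta$ is the required retraction. $\square$

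**4.3. Lemma.** *There exist a finite product $Z$ of base rings, a finite map from $Z$ to the centre of $\bar R$, and a finite action of $Z$ on each $R$-module, such that:*

1. *on modules killed by $J$, the action is the one induced by $Z\to\bar R$;*
2. *$R$-linear maps, and multiplications by elements of $R$, are finite operators over $Z$;*
3. *the functor $M\mapsto D_ZM$, $P\mapsto P^\dagger$, is exact on $R$-modules.*

*Proof.* Suppose that $R$ is a $\mathbb Q$-algebra, and let $Z$ be the centre of $\bar R$. A retraction as in Lemma 4.2 gives a bijection $M\to N\oplus M/N$ which, together with its inverse, is a finite operator over $R$. By induction, each $M$ has such a bijection $\theta_M$ to a semisimple module. Take $\theta_M=\mathrm{id}$ if $JM=0$, and transport the action of $Z$ along $\theta_M$.

Between semisimple modules, an operator that is finite over $R$ is finite over $Z$. Hence the same is true between any two modules, which gives (2). Every short exact sequence is split by finite operators, which gives (3).

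Now suppose that $p^nR=0$. It suffices to find a homomorphism $Z\to R$ that induces a finite map to the centre of $\bar R$. For then $R$ is a finite $Z$-bimodule, and restriction of scalars has all three properties. After lifting the central idempotents of $\bar R$ and passing to corners, we may assume that $\bar R$ is simple, with centre $K$.

Consider subrings $N\subseteq R$ with image $K$ in $\bar R$, equipped with a finite chain of ideals from $N\cap J$ to $0$ whose factors are simple $K$-bimodules. The preimage of $K$ is an example. Choose one with a chain of least length.

A simple $K$-bimodule is a residue field of $K\otimes K$. So, for $x\in N$, the derivation $\mathrm{ad}\,x$ is zero or bijective on each factor of the chain, and it is zero on $N/(N\cap J)=K$. It therefore has a Fitting decomposition compatible with the chain. The nilpotent part $\bigcup_m\ker(\mathrm{ad}\,x)^m$ is a subring with image $K$, and it retains just those factors on which $\mathrm{ad}\,x=0$. By minimality, these are all of them.

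Thus there is an $m$ with $(\mathrm{ad}\,x)^m=0$ on $N$ for all $x\in N$. Writing $r_x$ for right multiplication, we have
$$\mathrm{ad}(x^q)=\sum_{1\le i<m}\binom qi\,r_x^{\,q-i}(\mathrm{ad}\,x)^i=0$$
for a sufficiently large power $q$ of $p$. So the centre of $N$ is a local ring with nilpotent maximal ideal, whose residue field contains $K^q$. It receives a map from a base ring $Z$ with residue field $K^q$. $\square$

*Proof of Theorem 4.1.* Let $M^\dagger$ be $D_ZM$, with $r\in R$ acting on the right by the adjoint of multiplication by $r$. By Theorem 3.2 and Lemma 4.3, this defines an exact contravariant functor from left to right $R$-modules. It preserves annihilators, because $P\mapsto P^\dagger$ is injective. On $\bar R$-modules it is the duality of Example 1.1, so it also preserves length.

Put $E=R^\dagger$, with the left action given by the adjoints of right multiplications. For $m\in M$, let $\rho_m:R\to M$ be $r\mapsto rm$. The natural map of right modules
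$$M^\dagger\longrightarrow\mathrm{Hom}_R(M,E),\qquad f\longmapsto(m\mapsto\rho_m^\dagger f),$$
is bijective for $M=R$, and hence for all $M$ by left exactness. Therefore ${}_RE$ is injective, by Baer's criterion. It is a cogenerator, since $S^\dagger\ne0$ for every simple module $S$.

Next we compute the length of ${}_RE$. The bimodule $E$ has a filtration with factors $T^\dagger$, where $T=J^i/J^{i+1}$. The identity of $T$ is a finite operator between its left and right $Z$-module structures, in both directions. Its adjoint identifies the left module $T^\dagger$ with the ordinary dual of the right $\bar R$-module $T$. Hence ${}_RE$ has the same finite length as $R_R$.

The right module $\mathrm{End}({}_RE)\cong E^\dagger$ thus has the same length as $R_R$. The map $R\to\mathrm{End}({}_RE)$ given by the right action is right $R$-linear, and it is injective because annihilators are preserved. So it is bijective, and the Morita–Azumaya theorem applies. $\square$

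**4.4. Corollary.** *Let $R$ be a semilocal noetherian PI ring, complete in the $J$-adic topology, with differentially finite residue fields. Then there is an $R$-bimodule which, on each side, is an injective cogenerator with endomorphism ring $R$.*

*Proof.* We may assume that all residue fields have the same characteristic. We first make the dualities of the rings $R/J^m$ compatible. In characteristic $0$, it suffices to choose the $\theta_M$ once for all modules of finite length.

In residue characteristic $p$, let $Z$ and $Z'$, of characteristics $p^m$ and $p^{m+1}$, be the rings used for $R/J^m$ and $R/J^{m+1}$. On modules killed by $p^m$, the isomorphism $\omega/p^m\omega\cong p\omega$ identifies $D_{Z'/p^m}$ with $D_{Z'}$. This respects $\varphi$, and hence adjoints, because traces commute with base change. On an $R/J^m$-module, the identity is a finite operator in both directions between the actions of $Z$ and $Z'/p^m$. Its adjoint is a natural isomorphism between the two dualities.

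The bimodules $E_m=(R/J^m)^\dagger$ therefore form an increasing chain. In their union $E$, we have $E_m=\{e:J^me=0\}$. If $eJ^m=0$, then $J^m$ kills $(Re)^\dagger=\mathrm{Hom}_R(Re,E)$, which is generated by the inclusion, and so $J^m$ kills $Re$. Thus also $E_m=\{e:eJ^m=0\}$. On either side, $E$ contains every simple module and has endomorphism ring $\varprojlim R/J^m=R$.

It remains to prove injectivity. Over a noetherian PI ring, a finitely generated module with essential socle has finite length [Jat]. So, for each left ideal $I$ and each $m$, there is an $m'\ge m$ with $I\cap J^{m'}\subseteq J^mI$. A map $I\to E$ lands in some $E_m$. It then factors through a left ideal of $R/J^{m'}$, and extends to a map $R\to E_{m'}$. The argument on the right is the same. $\square$

## 5. Rings without self-duality

Throughout this section $K$ denotes a field that is not differentially finite.

Choose a subset of $K$ whose differentials form a basis of $\Omega_K$, and distinct elements $x_{i,m}$ $(i,m\ge0)$ of this subset. Let $k'$ be the subfield generated by $k$ and the remaining elements. The $dx_{i,m}$ form a basis of $\Omega_{K/k'}$, so a $k'$-derivation of $K$ may be prescribed freely on the $x_{i,m}$. Put $a=x_{0,0}$ and $b=x_{1,0}$, and define
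$$\partial_0x_{i,m}=x_{i,m+1},\qquad\partial_1x_{i,m}=x_{i+1,m},\qquad\partial_2x_{i,m}=\begin{cases}(\partial_0-a)^m\,b&i=0,\\0&i>0.\end{cases}$$
Evaluating on the $x_{i,m}$ shows that these derivations are linearly independent over $K$ and that
$$[\partial_0,\partial_1]=0,\qquad[\partial_0,\partial_2]=a\partial_2,\qquad\partial_2a=b.\tag{2}$$

**5.1. Definition.** For $c\in\mathbb Z$, let $R_c$ be generated by $K$, a central element $t$, and elements $X_0,X_1,X_2$. The relations are
$$X_if=fX_i+\partial_i(f)\,t\quad(f\in K),\qquad[X_0,X_1]=0,\qquad[X_0,X_2]=a\,tX_2+c\,b\,t^2,$$
together with the vanishing of every product of three factors taken from $t,X_0,X_1,X_2$.

This ring is graded, with $K$ in degree $0$. Its degree $1$ part $U=J/J^2$ is the bimodule of operators $K\oplus K\partial_0\oplus K\partial_1\oplus K\partial_2$, with $t$ corresponding to $1$. The elements of $U$ that commute with $K$ are exactly those of $Kt$.

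The degree $2$ part is $U\otimes_KU$ modulo five linearly independent relations. The three relations $[t,X_i]$ commute with $K$, and by (2) the other two do so modulo these three. So $R_c$ is local of length $1+4+11=16$, with residue field $K$ and $J^3=0$. It satisfies the identity $[y_1,z_1][y_2,z_2][y_3,z_3]=0$. Filtering each degree by order in the $X_i$ yields a chain of ideals with all factors isomorphic to the bimodule $K$, so $R_c$ is also exact in Azumaya's sense.

**5.2. Theorem.** *Finitely generated left $R_c$-modules are dual to finitely generated right $R_{c+1}$-modules. The rings $R_c$ and $R_{c'}$ are isomorphic if and only if $c=c'$ in $K$. In particular, no $R_c$ is self-dual.*

We prove this by means of three lemmas. In them, $F$ denotes the self-injective ring $K[t]/(t^3)$, on which the $\partial_i$ act coefficientwise.

**5.3. Lemma.** *$R_c^{\mathrm{op}}\cong R_{1-c}$.*

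*Proof.* Fix $K$ and $t$, negate the $X_i$, and reverse products. Only the last displayed relation changes. It becomes
$$-[X_0,X_2]=-X_2ta+cbt^2=-atX_2-bt^2+cbt^2,$$
which is the relation of $R_{1-c}$. $\square$

**5.4. Lemma.** *$\mathrm{Hom}_F(-,F)$ is a duality between finitely generated left modules over $R_c$ and over $R_{-c}$.*

*Proof.* We use the usual formula for a dual connection. For $\phi\in\mathrm{Hom}_F(M,F)$, set
$$(X_i\phi)(m)=t\,\partial_i(\phi(m))-\phi(X_im).$$
The Leibniz rule shows that $X_i\phi$ is $F$-linear and that $X_i(f\phi)=fX_i\phi+\partial_i(f)t\phi$. Moreover,
$$([X_i,X_j]\phi)(m)=t^2[\partial_i,\partial_j](\phi(m))-\phi([X_i,X_j]m).$$
By (2), this gives $[X_0,X_1]=0$ and $[X_0,X_2]=atX_2-cbt^2$ on the dual.

A product of three generators, applied to $\phi$ and evaluated at $m$, is a sum of iterated derivatives of terms $\pm\phi(um)$, with $u$ of degree $3$. It therefore vanishes. Finally, the evaluation map from $M$ to its double dual is bijective because $F$ is self-injective, and it commutes with the $X_i$ by the defining formula. $\square$

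**5.5. Lemma.** *If $R_c\cong R_0$, then $c=0$ in $K$.*

*Proof.* The ring $R_0$ acts on $F$, with $X_i$ acting as $t\partial_i$. So it has the following property, which is invariant under isomorphism: there are a left module $M$ of length $3$ and an element $u\in J$, whose class in $J/J^2$ commutes with the residue field, such that $u^2M\neq0$.

Suppose that $R_c$ has this property. Then $u\equiv ft$ modulo $J^2$ for some $f\in K$, so $t^2M\ne0$. Hence $M\cong F$ as an $F$-module, and $JM=tM$. The operator $X_i-t\partial_i$ is $F$-linear with image in $tF$, so $X_i$ acts as $t(\partial_i+\tilde\alpha_i)$ for some $\tilde\alpha_i\in F$. Let $\alpha_i\in K$ be the constant term of $\tilde\alpha_i$. The two commutator relations now say that
$$\partial_0\alpha_1=\partial_1\alpha_0,\qquad(\partial_0-a)\alpha_2=\partial_2\alpha_0+cb.\tag{3}$$
By Lemma A.3, these equations force $c=0$ in $K$. $\square$

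*Proof of Theorem 5.2.* The first assertion follows from Lemmas 5.3 and 5.4. A local artinian ring is determined by its category of finitely generated left modules, or right modules, through the endomorphisms of the unique indecomposable projective. So $R_c\cong R_{c'}$ if and only if $R_{c+1}\cong R_{c'+1}$. Iterating, $R_c\cong R_{c'}$ implies $R_{c-c'}\cong R_0$, and Lemma 5.5 gives $c=c'$ in $K$. The converse is clear. A self-duality of $R_c$ would give $R_c\cong R_{c+1}$, which is impossible. $\square$

Theorems 4.1 and 5.2 together prove the equivalence stated in section 1.

## Appendix A. Deferred proofs

In the first two lemmas, $R$ is an artinian PI $\mathbb Q$-algebra with differentially finite residue fields, and $\Lambda$, $\mathfrak J$, $\bar\Lambda$ are as in Lemma 4.2. We write $Z$ for the centre of $\bar R$ and put $C=Z\otimes_kZ$. Thus $\bar\Lambda$ is finite over its central subring $C$. The first lemma is a form of the finiteness argument of [RZ].

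**A.1. Lemma.** *If $T$ and $T'$ are finite $R$-bimodules, then so is the bimodule of left $R$-linear maps $T\to T'$. The same holds for right $R$-linear maps.*

*Proof.* By left exactness we may assume that $T$ and $T'$ are $\bar R$-bimodules. The bimodule in question then lies in the space $H$ of left $Z$-linear maps, which is finitely generated over the left copy of $Z$. That copy acts on $H$ through the image of $C$ in $\mathrm{End}(T)$, and this image is finite over the copy of $Z$ acting on the right of $T$. So $H$ is finitely generated over the latter. The same argument applies to the right action on $T'$. $\square$

**A.2. Lemma.** *A finitely generated $\Lambda$-module $Y$ with a finite essential submodule is finite.*

*Proof.* The local rings of $C$ are noetherian. Indeed, a factor $K\otimes_kK'$ of $C$ is the union of the noetherian rings $K\otimes_kL$, where $L\subseteq K'$ runs through the finite extensions of the field generated by a transcendence basis. The transition maps are étale. A filtered colimit of noetherian local rings, along flat maps under which each maximal ideal generates the next, is noetherian [EGA, $0_{\mathrm{III}}$, 10.3.1.3].

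Say that a $\bar\Lambda$-module has *small support* if its support in $\mathrm{Spec}\,C$ consists of finitely many maximal ideals $\mathfrak m$, each with $C/\mathfrak m$ a finite $Z$-bimodule. Finite bimodules have small support. Conversely, a finitely generated module with small support is finite, since the quotient of $C$ by its annihilator is a finite product of zero-dimensional noetherian local rings.

We claim that a $\bar\Lambda$-module $W$ with a finite essential submodule $T$ has the same support as $T$. We may assume that $W$ is finitely generated. Let $\mathfrak a=\mathrm{ann}_C\,T$. The elements of $1+\mathfrak a$ act injectively on $T$, and hence on $W$. The localisation of $C$ at $1+\mathfrak a$ is semilocal with noetherian local rings, so it is noetherian. The Artin–Rees lemma over this ring gives $\mathfrak a^mW\cap T=0$ for some $m$. Thus $\mathfrak a^mW=0$, which proves the claim.

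Now argue by induction on the least $n$ with $\mathfrak J^nY=0$. Since $\mathfrak J$ is a finitely generated left ideal, $\mathfrak JY$ is finitely generated, and so finite by induction. Let $Y_0=\{y\in Y:\mathfrak Jy=0\}$. By the claim, $Y_0$ has small support. The map
$$y\longmapsto(j\mapsto jy,\ j\mapsto yj)$$
embeds $Y/Y_0$ in the sum of the bimodules of left linear and of right linear maps $J\to\mathfrak JY$. So $Y/Y_0$ is finite, by Lemma A.1.

The finitely generated module $Y/\mathfrak JY$ is an extension of a quotient of $Y/Y_0$ by a quotient of $Y_0$. It therefore has small support, and is finite. Hence $Y$ is finite. $\square$

**A.3. Lemma.** *In the notation of section 5, if the equations (3) have a solution in $K$, then $c=0$ in $K$.*

*Proof.* We work in $\Omega=\Omega_{K/k'}$. Let $L_i$ be the Lie derivative along $\partial_i$, so that $L_i(f\,dg)=\partial_i(f)\,dg+f\,d(\partial_ig)$. By (2),
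$$L_1L_0=L_0L_1,\qquad L_2L_0\eta=(L_0-a)L_2\eta-\langle\eta,\partial_2\rangle\,da\quad(\eta\in\Omega).\tag{4}$$

Let $\Omega_0$ be the span of the $dx_{i,0}$. For $f,g\in K$ we have
$$(L_0-f)(g\,dx_{i,m})=g\,dx_{i,m+1}+(\partial_0g-fg)\,dx_{i,m}.$$
Considering the largest index $m$ that occurs in a form, we obtain a decomposition of abelian groups
$$\Omega=\Omega_0\oplus(L_0-f)\Omega\qquad\text{for every }f\in K.\tag{5}$$
Similarly, $L_1$ maps $\Omega_0$ into itself, and it does so injectively, as one sees from the largest index $i$.

Write $d\alpha_0=\theta+L_0\eta$ with $\theta\in\Omega_0$. The differential of the first equation in (3) gives
$$L_1\theta=L_0(d\alpha_1-L_1\eta).$$
By (5), $L_1\theta=0$, and so $\theta=0$. The differential of the second equation, together with (4), now gives
$$(L_0-a)(d\alpha_2-L_2\eta)=\bigl(\alpha_2-\langle\eta,\partial_2\rangle\bigr)\,da+c\,db.$$
The right side lies in $\Omega_0$, so it vanishes by (5). Since $da$ and $db$ are linearly independent, $c=0$ in $K$. $\square$
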